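# Exact thermal conductance of an impurity in a Luttinger liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the thermal conductance $K$ of a Luttinger liquid containing one impurity, at all temperatures. It is given by an absolutely convergent series, with rational coefficients, in the electrical conductances at the Matsubara frequencies. The truncation error is bounded uniformly in temperature. For $g<1/2$, which includes the Laughlin edge states, we evaluate each of these conductances to all orders in the backscattering. The formulas extend to $1/2\le g<1$ under the usual assumption that the scaling limit is independent of the cutoff. The lowest Matsubara conductance follows from two linear recursions, and by itself gives upper and lower bounds on $K$. Applications to quantum Hall point contacts and Josephson circuits are discussed.

---

In an ordinary metal the same quasiparticles carry charge and heat, and the Lorenz number $L=K/TG$ takes the Wiedemann-Franz value $L_0=\pi^2/3$ (we set $\hbar=k_B=e=1$). An impurity in a Luttinger liquid is one of the simplest systems in which this fails. Kane and Fisher [1] expressed its thermal conductance as an integral over the a.c. electrical conductance. They found that $L$ starts from $L_0/g$ at high temperature, where $g$ is the Luttinger parameter. On cooling it tends to $3L_0/(2g+g^2)$ if $1/2<g<1$, and diverges if $g<1/2$. They could follow the crossover only at $g=1/2$, where the model maps to free fermions [2].

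The d.c. conductance $G$ is known exactly throughout the crossover [3,4]. Progress on $K$ has been slower, because it requires the response at finite frequency and finite temperature together. Form factor expansions give the a.c. conductance at $T=0$ [5]. Yamamoto, Glazman and Houzet [6,7] obtained the amplitudes of both asymptotes of $K$, and the whole curve at $g=1/2$ and for $g$ close to 1. Other recent exact results concern the free fermion point [8] or conformal fixed points [9]. To our knowledge the crossover has not been solved for any other $g$, including the quantum Hall value $g=1/3$.

Closest to our method is the work of Fendley, Lesage and Saleur [10], who used Jack polynomials to find the partition function to all orders. They also set up the conductance at the Matsubara frequencies. They could evaluate only its leading correction, since the coefficients needed to multiply two Jack polynomials were unknown.

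In this paper we solve for the thermal crossover in two steps. We first write $K$ as a series in the Matsubara conductances, Eq. (7). We then compute these conductances to all orders, Eq. (14), in a way that avoids the unknown coefficients. The lowest one has a particularly simple form, Eq. (18), and leads to the bounds (19). These results are derived without approximation for $0<g<1/2$. The case of weaker repulsion is discussed at the end.

*Single Impurity*: The impurity couples only to the odd combination of the right and left moving modes, with Hamiltonian density [1]

$$
{\cal H}=\frac{\pi v}{2g}\rho^2-t_B\cos\phi\;\delta(x),\qquad \rho=\frac{\partial_x\phi}{2\pi}. \tag{1}
$$

We normalize the field so that at $t_B=0$ the correlator $\langle e^{i\phi(\tau)}e^{-i\phi(0)}\rangle$ equals $(\pi T\tau_c/|\sin\pi T\tau|)^{2g}$. Temperature then enters through

$$
\eta=(t_B/2T)^2(2\pi T\tau_c)^{2g}\equiv(T_B/T)^{2-2g}.
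$$

The clean conductances are $G_0=g/2\pi$ and $K_0=\pi T/6$. Let ${\cal G}(z)$ be the a.c. conductance at $\omega=2\pi iTz$, divided by $G_0$. It is analytic for ${\rm Re}\,z>0$ and real for real $z$. The relation found in Ref. [1] (Eq. (19) there) reads

$$
\frac{K}{K_0}=\int_{-\infty}^{\infty}ds\,w(s)\,{\rm Re}\,{\cal G}(is),\qquad w(s)=\frac3\pi\left(\frac{\pi s}{\sinh\pi s}\right)^2. \tag{2}
$$

We will need one general property of ${\cal G}$. The density $\rho$ jumps across the impurity by twice the backscattered current over $v$. An incoming wave therefore emerges with elastic amplitude $2{\cal G}-1$ [7]. The incoming and outgoing densities are free chiral fields with equal commutators, and their mutual commutator is smaller by just this amplitude. In equilibrium the matrix of commutators at $\omega>0$ is positive, so the Schwarz inequality gives

$$
|2{\cal G}-1|\le1 \tag{3}
$$

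at real frequencies. The Kubo formulas for the transmitted and backscattered currents give $0\le{\rm Re}\,{\cal G}\le1$ in the whole half plane. This excludes growth at infinity, and (3) holds for all ${\rm Re}\,z>0$. We call a function obeying (3) passive. Equations (2) and (3) hold for a barrier potential $V(\phi)$ of any shape.

*Matsubara Series*: Since ${\rm Re}\,{\cal G}$ is bounded and harmonic, the Matsubara conductances ${\cal G}_n={\cal G}(n)$, $n\ge1$, obey the Poisson formula

$$
{\cal G}_n=\frac1\pi\int ds\,\frac{n}{n^2+s^2}\,{\rm Re}\,{\cal G}(is). \tag{4}
$$

Our aim is to build $w(s)$ out of these Lorentzians. Define

$$
B_m(s)=\int_0^1dy\,y^{-is}(1-y)^m=\frac{m!}{\prod_{j=1}^{m+1}(j-is)} .
$$

Expanding $(1-y)^m$ and using (4), we have

$$
d_m\equiv\sum_{j=0}^m(-1)^j\binom mj{\cal G}_{j+1}=\frac1\pi\int ds\,{\rm Re}B_m(s)\,{\rm Re}\,{\cal G}(is). \tag{5}
$$

The Fourier transform of $w$ is elementary. With $y=e^{-\tau}$ and $\tau>0$,

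$$
\int ds\,w(s)e^{is\tau}=6y\,\frac{-(1+y)\ln y-2(1-y)}{(1-y)^3}=y\sum_{m\ge0}c_m(1-y)^m, \tag{6}
$$

where $c_m=6(m+1)/[(m+2)(m+3)]$. The $c_m$ are positive and $\sum c_m/(m+1)=3$, so we may invert (6) term by term. This gives $\pi w=\sum_mc_m{\rm Re}B_m$.

For $m\ge1$ one has $|B_m|\le[(1+s^2)(1+s^2/4)]^{-1/2}/(m+1)$, and hence $\int ds\,|B_m|\le\sqrt2\,\pi/(m+1)$. The sum over $m$ can therefore be taken outside the integral in (2). We arrive at

$$
\boxed{\;\frac{K}{K_0}=\sum_{m=0}^\infty\frac{6(m+1)}{(m+2)(m+3)}\sum_{j=0}^m(-1)^j\binom mj\,{\cal G}_{j+1}\;} \tag{7}
$$

For $m\ge1$ a constant does not contribute to (5), so we may subtract $1/2$ from ${\rm Re}\,{\cal G}$. Then $|d_m|\le1/[\sqrt2(m+1)]$. Keeping the terms $m<N$, which involve only ${\cal G}_1,\dots,{\cal G}_N$, leaves an error

$$
|\Delta K|/K_0\le3\sqrt2/(N+2) \tag{8}
$$

at every temperature. Equation (7) is a Newton series, of the kind used by Hasse for the zeta function [11]. Other methods of extracting transport coefficients from Matsubara data are described in Refs. [12,13].

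The same data actually fix $K$ more tightly. Two passive functions which agree at $z=1,\dots,N$ differ by $\Pi_N(z)\chi(z)$, where $\Pi_N=\prod_{n\le N}(n-z)/(n+z)$ and $\chi$ is analytic with $|\chi|\le1$. Their thermal conductances differ by

$$
\frac{\Delta K}{K_0}=\frac{3}{\pi i}\int_{-i\infty}^{i\infty}dz\left(\frac{\pi z}{\sin\pi z}\right)^2\Pi_N(z)\chi(z).
$$

Move the contour to $z=3/2+is$. It crosses one simple pole, at $z=1$, where $|\Pi_N'|=1/[N(N+1)]$. On the new contour the product telescopes, and $|\Pi_N|\le(9/4+s^2)^{3/2}/N^3$. Thus

$$
\frac{|\Delta K|}{K_0}\le\frac{6}{N(N+1)}+O(N^{-3}), \tag{9}
$$

with an absolute constant in the last term. Any passive function through the first $N$ points gives $K$ to this accuracy. Nevanlinna's algorithm [13] constructs a rational one.

*Coulomb Gas*: It remains to find the ${\cal G}_n$. Expansion in $t_B$ produces a gas of $k$ positive charges at points $X_i=e^{i\theta_i}$ of the imaginary time circle, and $k$ negative charges at points $Y_i$. Put

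$$
d\mu(X)=\frac1{k!}\prod_{i<j}|X_i-X_j|^{2g}\prod_i\frac{d\theta_i}{2\pi},\qquad C(X,Y)=\prod_{i,j}(1-X_i\bar Y_j)^{-g},
$$

and $p_n(X)=\sum_iX_i^n$. The Kubo formula gives ${\cal G}_n=(n/g)\langle|\phi_n|^2\rangle$, where the Fourier component $\phi_n$ has free variance $g/n$. Gaussian integration then yields [10]

$$
\begin{aligned}
Z&=\sum_k\eta^k\int d\mu(X)d\mu(Y)\,|C|^2,\\
{\cal G}_n&=1-\frac{g}{nZ}\sum_k\eta^k\int d\mu(X)d\mu(Y)\,|p_n(X)-p_n(Y)|^2\,|C|^2 .
\end{aligned}\tag{10}
$$

Regard $C$ as the kernel of an operator $\hat C$ on symmetric functions in $L^2(d\mu)$. The integrals in (10) are then the squared Hilbert-Schmidt norms of $\hat C$ and of the commutator $[p_n,\hat C]$.

The Jack polynomials with parameter $1/g$ form an orthogonal basis of this space [14]. They are labelled by integers $\lambda_1\le\dots\le\lambda_k$, with negative values obtained by multiplying by powers of $X_1\cdots X_k$. We denote the normalized states by $|q\rangle$, and think of $q_j=\lambda_j+g(j-1)$ as the positions of $k$ particles. Neighboring particles are separated by $g$ plus a non-negative integer.

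The Cauchy identity and the norm formula for Jack polynomials state that $\hat C$ is diagonal [10,14]. Its eigenvalue vanishes if $q_1<0$, and otherwise equals

$$
\Lambda(q)=\prod_jf(q_j),\qquad f(q)=\frac{\Gamma(q+g)}{\Gamma(g)\Gamma(q+1)} . \tag{11}
$$

More precisely, if $X_i\bar Y_j$ is replaced by $rX_i\bar Y_j$ with $r<1$, the Cauchy expansion converges uniformly and the eigenvalues are $r^{\sum\lambda_j}\Lambda$. Since $f(q)^2\sim q^{2g-2}$, for $g<1/2$ we have

$$
\sum_q\Lambda(q)^2\le\prod_{j=0}^{k-1}\sum_{m\ge0}f(m+gj)^2\le{\rm const}^k\,(k!)^{2g-1}.
$$

The limit $r\to1$ thus exists in the Hilbert-Schmidt norm. Because $|p_n|\le k$, both series in (10) converge for all $\eta$.

We next need the matrix elements of $p_n$. For $n=1$ they follow from the Pieri rule [14]. Normalize the polynomials to unity at $X=(1,\dots,1)$. Multiplication by $p_1$ then raises $q_i$ by one, with coefficient $\prod_{j\ne i}(q_i-q_j+g)/(q_i-q_j)$. Multiplication by $\bar p_1$ lowers $q_i$, with the sign of $g$ in this coefficient reversed. The product of a move and its reverse is independent of normalization, so

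$$
\langle q+e_i|p_1|q\rangle=\Big[\prod_{j\ne i}\zeta(q_i-q_j)\Big]^{1/2},\qquad\zeta(u)=1+\frac{g(1-g)}{u(u+1)} . \tag{12}
$$

Moves which would bring two particles closer than $g$ are absent.

The higher $p_n$ can be generated by commutators, a device familiar from the algebra acting on Jack polynomials [15]. The states $|q\rangle$ diagonalize the Calogero-Sutherland operator

$$
H_{CS}=\sum_i(X_i\partial_i)^2+g\sum_{i<j}\frac{X_i+X_j}{X_i-X_j}(X_i\partial_i-X_j\partial_j),
$$

with eigenvalue $\sum_j[q_j-g(k-1)/2]^2$ up to a constant. Introduce $D=\sum_iX_i^2\partial_i+g(k-1)p_1$. Direct calculation gives

$$
[H_{CS},p_1]=2D+[1-g(k-1)]p_1,\qquad[D,p_n]=np_{n+1}.
$$

By the first relation, $D$ makes the same moves as $p_1$, with (12) multiplied by the starting position $q_i$. By the second,

$$
p_n=\sum_{l=1}^n\frac{(-1)^{l-1}}{(l-1)!\,(n-l)!}\,D^{n-l}p_1D^{l-1}.
$$

Consider a path of $n$ allowed moves leading from $q$ to $q'$. Let the $l$th move start from position $u_l$ and have amplitude $A_l$ given by (12). Then

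$$
M(q,q')\equiv\langle q'|p_n|q\rangle=\sum_{\rm paths}A_1\cdots A_n\sum_{l=1}^n\frac{(-1)^{l-1}\prod_{l'\ne l}u_{l'}}{(l-1)!\,(n-l)!}, \tag{13}
$$

which is a finite sum of elementary terms. Evaluating the norms in (10) in the Jack basis, we obtain

$$
\boxed{\;{\cal G}_n=1-\frac gn\,\frac{\sum_k\eta^k\sum_{q,q'}M(q,q')^2\,[\Lambda(q')-\Lambda(q)]^2}{\sum_k\eta^k\sum_q\Lambda(q)^2}\;} \tag{14}
$$

Every term in both sums is non-negative, and both converge at any temperature. Equations (7) and (14) determine $K(T)$. With the known $G(T)$ [3,4], they give the Lorenz number throughout the crossover.

The sum over the order $k$ can be carried out by a recursion. A configuration with $q_1\ge0$ is a walk which starts at the origin and takes steps of length 1 or $g$. A step of length $g$ from $q$ marks a particle there and has weight $\eta f(q)^2$, while a unit step has weight one. The sum $Z(q)$ over walks starting at $q$ satisfies

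$$
Z(q)=Z(q+1)+\eta f(q)^2Z(q+g),\qquad Z(\infty)=1, \tag{15}
$$

and the denominator of (14) is $Z(0)$. For $g=1/3$ this is a third order linear recursion on the lattice $q=0,\frac13,\frac23,\dots$.

In the numerator, fix the initial and final positions of the particles that move. There are at most $n$ of them, and the set $\{u_l\}$ is the same for all paths. A particle which stays at $q$ therefore contributes the factor

$$
\eta f(q)^2\prod_{l=1}^n\zeta(u_l-q),
$$

independently of the other stationary particles. The sum over all stationary particles in each gap between moving ones is again a sum over walks. It is generated by (15), with this factor in place of $\eta f^2$. What remains of ${\cal G}_n$ is at most an $n$-fold sum, at any strength of the barrier.

For example, at $n=2$ there are two kinds of term. If one particle moves twice, $M^2$ is just the product of the $\zeta$ factors. If two particles a distance $\delta$ apart move once each, that product is multiplied by $[2g(1-g)/(\delta^2-1)]^2$.

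*Lowest Frequency*: For $n=1$ the remaining sum can also be done, by a residue argument of the type used by Nekrasov [16]. Take $g$ irrational, and define

$$
F_q(u)=\prod_j\zeta(u-q_j).
$$

This function tends to one at infinity and has only simple poles. By (12), the residue at $u=q_i$ is $g(1-g)M(q,q+e_i)^2$, and the residue at $u=q_i-1$ is $-g(1-g)M(q-e_i,q)^2$. The residues for forbidden moves vanish, since $\zeta(-g)=\zeta(g-1)=0$.

Expand $F_q$ in partial fractions and evaluate it at $u_*=-(1+g)/2$. Each move $q\to q'$, starting from position $u$, occurs once in $F_q$ and once in $F_{q'}$. Hence

$$
\sum_q\Lambda(q)^2[1-F_q(u_*)]=g(1-g)\sum_{q\to q'}M^2\,\frac{\Lambda(q)^2-\Lambda(q')^2}{u-u_*}.
$$

The sums converge absolutely, because $|u-u_*|\ge(1-g)/2$ for all contributing moves. From (11), $(u+1)\Lambda(q')=(u+g)\Lambda(q)$, or

$$
\frac{\Lambda(q)-\Lambda(q')}{\Lambda(q)+\Lambda(q')}=\frac{1-g}{2(u-u_*)} .
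$$

This also holds for $u=-1$, where $\Lambda(q)=0$. The right side of the previous equation is thus $2g\sum M^2[\Lambda(q')-\Lambda(q)]^2$. Comparison with (14) gives

$$
2{\cal G}_1-1=\Big\langle\prod_j\zeta(u_*-q_j)\Big\rangle, \tag{16}
$$

where the average is taken with weight $\eta^k\Lambda^2/Z$.

It is convenient to shift these factors onto the unit steps. Let $\gamma(q)=(2q-1+g)/(2q+1-g)$, so that $\zeta(u_*-q)=\gamma(q+g)/\gamma(q)$. Along a complete walk the ratios of successive values of $\gamma$ multiply to $\gamma(\infty)/\gamma(0)=-1$. The product in (16) is therefore minus the product of $\gamma(q)/\gamma(q+1)$ over the unit steps. Its sum over walks is $-\tilde Z(0)$, where

$$
\tilde Z(q)=\left[1-\frac{4(1-g)}{(2q+1)^2-g^2}\right]\tilde Z(q+1)+\eta f(q)^2\tilde Z(q+g),\qquad\tilde Z(\infty)=1. \tag{17}
$$

We conclude that

$$
{\cal G}_1=\frac1{1+a},\qquad a=\frac{Z(0)+\tilde Z(0)}{Z(0)-\tilde Z(0)} . \tag{18}
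$$

The coefficients in (17) are regular for $q\ge0$, so (18) extends to rational $g$ by continuity. The pair (15), (17) is a discrete counterpart of the Schrödinger equations proposed in Ref. [17] for the vacuum and first excited state of Baxter's operator. That conjecture is not used here.

The single number $a$ already constrains the heat flow. A harmonic barrier has ${\cal G}_h(z)=z/(z+a)$, which maps the half plane conformally onto the disk (3). Any passive function with the same value at $z=1$ can be written ${\cal G}={\cal G}_h\circ\sigma$, where $\sigma$ maps the half plane into itself and fixes $z=1$. Littlewood's subordination theorem [18] then states that, for every convex $\Phi$,

$$
\int\Phi({\rm Re}\,{\cal G})\,dP\le\int\Phi({\rm Re}\,{\cal G}_h)\,dP,\qquad dP=\frac{ds}{\pi(1+s^2)} .
$$

Now ${\rm Re}\,{\cal G}_h=s^2/(s^2+a^2)$ increases with $|s|$. Let $c$ be its value at $s_0$, and take $\Phi(y)=\max(c-y,0)$. Then

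$$
\int_{|s|<s_0}(c-{\rm Re}\,{\cal G})\,dP\le\int\Phi({\rm Re}\,{\cal G})\,dP\le\int_{|s|<s_0}(c-{\rm Re}\,{\cal G}_h)\,dP .
$$

So in every window $|s|<s_0$ the harmonic barrier has the smallest mean conductance.

The product $\pi s/\sinh\pi s=\prod_j(1+s^2/j^2)^{-1}$ shows that $(1+s^2)w(s)$ decreases with $|s|$. It is thus a positive superposition of such windows, and the harmonic barrier also minimizes (2). Applying the same argument to $1-{\cal G}$, for which $a$ is replaced by $1/a$, we find

$$
\kappa(a)\le K/K_0\le1-\kappa(1/a), \tag{19}
$$

where, by Binet's formula for the trigamma function $\psi'$,

$$
\kappa(a)=\int ds\,\frac{w(s)\,s^2}{s^2+a^2}=1-3a+6a^2-6a^3\psi'(1+a). \tag{20}
$$

Both bounds are attained by passive functions, so neither can be improved using ${\cal G}_1$ alone. They hold for a barrier of any shape. Upper bounds of a different kind, based on sum rules, were given by Taylor and Segal [19].

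*Limiting Cases*: The lower bound shows that $L$ diverges for $g<1/2$, with no need for a strong coupling expansion of $K$. By (3), $1/{\cal G}-1$ has positive real part. It is therefore a positive superposition of the functions $z$ and $z/(z^2+s^2)$, and $z(1/{\cal G}-1)$ increases along the real axis.

As $n\to\infty$ only the $2k$ diagonal terms of $|p_n(X)-p_n(Y)|^2$ survive in (10), by the Riemann-Lebesgue lemma. Hence $a\le2g\langle k\rangle$. At low temperature $\ln Z=O(T_B/T)$ [10], and convexity in $\ln\eta$ gives $\langle k\rangle\le\ln Z(e\eta)=O(T_B/T)$. Since $\kappa$ decreases and behaves as $1/(5a^2)$ at large $a$, we have $K\ge{\rm const}\times T^3/T_B^2$. With the exact result $G\propto(T/T_B)^{2/g-2}$ [3], the Lorenz number grows at least as fast as $T^{4-2/g}$.

As a check, we may estimate $a$ at low temperature by treating the coefficients in (15) as slowly varying. The ratio $\xi=Z(q+1)/Z(q)$ then obeys $1-\xi=\eta f^2\xi^g$, and the density of unit steps is $\xi/[\xi+g(1-\xi)]$. Expanding (17) to first order in its $1/q^2$ term gives

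$$
{\cal G}_1\simeq\frac{1-g}2\int\frac{dq}{q^2}\frac{\xi}{\xi+g(1-\xi)}=\frac{\Gamma(g)^{1/(1-g)}}{2\sqrt\pi}\,\Gamma\Big(\frac1{2-2g}\Big)\Gamma\Big(\frac{2-3g}{2-2g}\Big)\frac T{T_B}.
$$

This agrees, including the prefactor, with the junction capacitance obtained from integrability [7,20]. The lower bound in (19) becomes ${\cal G}_1^2/5$, which is precisely the low temperature asymptote of Ref. [6].

A second check, valid to all orders in $t_B$, is available at $g=1/2$. There $Z$ and $\tilde Z$ share a divergent factor, and their ratio is fixed by requiring $\tilde Z/Z\to1$ at large $q$. Put $b=\eta/\pi$. Using $f(q)f(q+\frac12)=2/[\pi(2q+1)]$, one verifies by substitution that (17) is solved by

$$
(1+2b)^2\tilde Z(q)=\Big[4b^2+\frac{4q-1}{4q+1}\Big]Z(q)+\frac{16q^2}{4q+1}\,\eta f(q)^2Z(q+\tfrac12).
$$

At $q=0$ this gives ${\cal G}_1=1/(1+2b)$. The free fermion solution [2,6],

$$
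{\cal G}(z)=1-\frac bz\left[\psi(b+\tfrac12+z)-\psi(b+\tfrac12)\right],
$$

has the same value at $z=1$. For $b\gg1$ it reduces to $z/2b+(1-4z^2)/12b^2$, and to this order the series (7) stops after three terms. It gives $K/K_0=3/(20b^2)$ and $L=18L_0/5$, as found in Ref. [1].

*Weaker Repulsion*: Equations (7)–(9) and (19) hold for every $g$. For $1/2\le g<1$, however, the Coulomb gas needs a short distance cutoff. If we keep $r<1$, Eq. (14) remains exact for the regularized gas, with $\Lambda$ replaced by $r^{\sum\lambda_j}\Lambda$. Its sums then converge for all $g<1$, because $f$ is decreasing.

To identify the limit $r\to1$ with the physical ${\cal G}_n$, one must assume that the scaling limit exists and does not depend on the form of the cutoff. This assumption is standard, and the check at $g=1/2$ supports it, but we have not proved it. We also note that our solution is a convergent series rather than a closed expression. The convergence guaranteed by (8) and (9) is algebraic, and the work needed for ${\cal G}_n$ grows with $n$. We have not evaluated the series numerically.

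Two kinds of experiment lie in the range $g<1/2$, where no cutoff is needed. Heat flow has been measured along the edge of the $\nu=1/3$ quantum Hall state [21], for which a point contact is modelled by (1) with $g=1/3$. Heat transport has also been measured through a Josephson junction between two resistors [22]. When that junction is in the transmon regime, Eq. (2) applies with $g=h/[4e^2(R_1+R_2)]$ and an overall factor $4R_1R_2/(R_1+R_2)^2$ [6]. In either system the electrical conductance fixes $T_B$. Equations (7) and (14) then predict the thermal conductance across the whole crossover with no adjustable parameter.
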